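# Classification of solutions of semilinear equations in planar sectors of arbitrary opening

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Neumann problem for $-\Delta u=f(u)$ in a planar sector of any opening $\beta$, where $f$ is log-concave on its positivity set. Three classes of solutions are treated: decaying positive solutions without local minima, solutions of plasma type, and solutions of Serrin's overdetermined problem. In each class every solution is radial about the vertex, unless $\beta$ is a multiple of $\pi$, in which case the translates of radial solutions are the only further ones. No bound on the Morse index is needed, and neither $f$ nor the sector has to be convex. The proof assigns to each point the height of the radial solution tangent to $u$ there, and compares the critical points of this height with those of $u$.

## 1. Introduction

For $\beta\in(0,+\infty)$ let
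$$\Omega_\beta=\{(r,\theta): r>0,\ 0<\theta<\beta\},$$
with the flat metric $dr^2+r^2d\theta^2$. The vertex is denoted by $O$ and the sides by $\Gamma_0,\Gamma_\beta$. We write $x=(r\cos\theta,r\sin\theta)$. This map is a local isometry into $\mathbb R^2$, and it is not injective when $\beta>2\pi$. We consider
$$
\begin{cases}-\Delta u=f(u)&\text{in }\Omega_\beta,\\ u_\theta=0&\text{on }\Gamma_0\cup\Gamma_\beta.\end{cases}\tag{1.1}
$$
Solutions are of class $C^2$ up to the sides and continuous at $O$. Their gradient may be unbounded at $O$.

Throughout the paper we assume that, for some $b\ge0$,

**(F)** $f$ is real-analytic, positive and log-concave on $(b,+\infty)$, and for some $p\ge 0$ the ratio $f(s)/s^p$ has a positive finite limit as $s\to+\infty$.

We work in one of the following settings.

**(A)** *Ground states.* Here $b>0$, the function $f\in C^1[0,+\infty)$ is analytic on $(0,+\infty)$ and negative on $(0,b)$, and $f(0)=0>f'(0)$. The solution is positive, tends to $0$ at infinity, and has no local minimum in $\overline\Omega_\beta$. The model is $f(s)=s^p-s$, $p>1$.

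**(B)** *Plasma type solutions.* Here $b=0$, $f\in C^1(\mathbb R)$, and $f=0$ on $(-\infty,0]$. The set $\{u>0\}$ is nonempty and bounded. The model is $f(s)=s_+^p$, $p>1$.

**(C)** *Serrin's problem.* Here $b=0$ and $f\in C^1[0,+\infty)$. A simple arc $\gamma$ crosses the sector from $\Gamma_0$ to $\Gamma_\beta$, and (1.1) is imposed only on the bounded part cut off by $\gamma$. The solution is positive there, and $u\to0$, $|\nabla u|\to c$ at $\gamma$ for a constant $c>0$. Models are $f=1$ and $f(s)=s^p$, $p\ge1$.

For $M>b$ let $\psi_M$ be the radial solution of height $M$:
$$
\psi''+\frac{\psi'}r+f(\psi)=0,\qquad \psi(0)=M,\quad\psi'(0)=0.\tag{1.2}
$$

**Theorem 1.1.** *Assume (F), and let $u$ be a solution as in (A), (B) or (C).*

1. *If $\beta\notin\pi\mathbb N$, then $u=\psi_M(r)$ for some $M>b$.*
2. *If $\beta\in\pi\mathbb N$, then $u=\psi_M(|x-a|)$ for some $M>b$ and some $a=(a_1,0)$.*

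*In setting (A) the height $M$ is determined by $f$.*

In (B) and (C) nothing is assumed on the shape of $u$. In (A) we have not been able to remove the hypothesis on local minima in general. For $\beta>\pi$ it can be dropped if $u$ is monotone in $\theta$:

**Theorem 1.2.** *Let $f$ satisfy (F) and be as in (A), and let $\beta>\pi$. Every positive solution of (1.1) which tends to $0$ at infinity and is monotone in $\theta$ is radial.*

Section 2 deals with radial solutions and with a counting lemma. Section 3 studies the height function on a flat cone. The theorems are proved in Sections 4 and 5, and examples are given in Section 6.

**Remark 1.3.** Gladiali and Greco [7, Theorems 1.1 and 6.4] proved that, for convex $f$, solutions of Morse index at most one in sector-like domains are constant or strictly monotone in $\theta$. For bounded domains they conjectured that index two adds only solutions which are symmetric about the bisector and monotone in each half [7, Example 5.1].

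Theorem 1.2 shows that their monotone alternative does not occur for positive decaying solutions in a re-entrant unbounded planar sector. Theorem 1.1 determines the solutions of every index in the classes (A) and (B), and yields the analogue of the conjecture there (Example 6.1). It does not settle the conjecture for the bounded Dirichlet–Neumann problem, and the method is two-dimensional.

Earlier symmetry theorems in cones mostly rely on convexity. See [1] for the mixed problem in a circular sector, [2, 11] for the critical equation, and [13] for Serrin's problem. In nonconvex cones of higher dimension symmetry can fail [3, 4, 9].

The closest result for arbitrary angles that we know is the classification by Prajapat and Tarantello [14] of finite mass solutions of $-\Delta u=|y|^\alpha e^u$ in the plane. It rests on the conformal invariance of that equation. Theorem 1.1 gives the same dichotomy without any such invariance. For $\beta=\pi$ it reduces by reflection to results of the classical type in [6, 16].

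The idea of comparing a solution at each point with the tangent member of a family of model solutions goes back to Hopf. It was developed by Gálvez and Mira [5], and applied by Mira [12] to overdetermined problems in planar discs. Here the family is provided by log-concavity, and Hopf's line field is replaced by a scalar function. This lets us treat the singular vertex, the point at infinity, and the sign change of $f$.

## 2. Preliminary results

In (A) and (C) we extend $f$ to a $C^1$ function which is affine on $(-\infty,0]$. Put $F(s)=\int_0^sf$. Let $J=(0,+\infty)$ in (A), $J=\mathbb R$ in (B), and $J=[0,+\infty)$ in (C).

The energy $\frac12\psi'^2+F(\psi)$ decreases along (1.2). Hence $\psi_M$ is globally defined, and $\psi_M(r)<M$ for $r>0$. As long as $\psi_M>b$, the function $r\psi_M'$ is negative and decreasing. So $\psi_M$ crosses the level $b$ at a finite radius with negative slope. Let $(0,R_M)$ be the largest interval starting at $0$ on which $\psi_M'<0$ and $\psi_M\in J$.

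With $\psi=\psi_M$ and $w=\partial\psi_M/\partial M$, define
$$
K=r^2\big(\psi'w'+f(\psi)w\big),\qquad W=r(\psi'w'-\psi''w).
$$
Equation (1.2) and its linearization give
$$
W=\frac Kr+\psi'w,\qquad K'=2rf(\psi)w,\qquad W'=-\frac{\psi'w}{r},\qquad K(0)=W(0)=0.\tag{2.1}
$$

**Lemma 2.1.** *On $(0,R_M)$ we have $K>0$ and $W>0$, and $w$ vanishes at most once. Moreover:*

1. *In (C), $W(R_M)>0$.*
2. *In (A), if $R_M<\infty$ and $\psi'(R_M)=0$, then $w(R_M)<0$.*
3. *In (A), if $R_M=\infty$, then $\liminf_{r\to\infty}rW>0$.*

*Proof.* While $w>0$, (2.1) shows that $W$ increases and that $K=r(W-\psi'w)>0$. Suppose $w$ has a first zero $r_1<R_M$. Just after $r_1$ we have $w<0$ and $K>0$. We claim that both inequalities persist up to $R_M$. Otherwise, let $r_2<R_M$ be the first point where one of them fails.

If $w(r_2)=0$, then $w'(r_2)>0$ and $K(r_2)<0$, which is impossible. So $K(r_2)=0$ and $w(r_2)<0$. If $\psi(r_2)<b$, then $K'\ge0$ just before $r_2$, again a contradiction. Thus $\psi>b$ on $[0,r_2)$.

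The function $\ell=f'/f$ is nonincreasing on $(b,\infty)$, and $\int_0^{r_2}f(\psi)w\,r\,dr=K(r_2)/2=0$. Therefore
$$
-r_2w'(r_2)=\int_0^{r_2}f'(\psi)w\,r\,dr
=\int_0^{r_2}\big(\ell(\psi)-\ell(\psi(r_1))\big)f(\psi)w\,r\,dr\le0,
$$
because the last integrand is nonpositive on both sides of $r_1$.

On the other hand, $K(r_2)=0$ means $\psi'w'=-f(\psi)w\ge0$ at $r_2$, so $w'(r_2)\le0$. It follows that $w'(r_2)=0$, that $f(\psi(r_2))=0$, and that $\ell$ is constant on $(\psi(r_2),M)$. But then $f$ is an exponential on this interval and cannot vanish at its endpoint. The claim is proved, and $W>0$ follows from the first identity in (2.1).

In (C), either $W$ increases up to $R_M$, or $w$ has changed sign. In the latter case $K(R_M)\ge0$ forces $w(R_M)<0$, and $W(R_M)\ge\psi'w>0$. This is Claim 1.

In the situation of Claim 2 we have $f(\psi(R_M))<0$ and $W(R_M)=R_Mf(\psi(R_M))w(R_M)$. Either $W$ increases on $(0,R_M)$, or near $R_M$ we have $W\ge K/r$ with $K$ positive and nondecreasing. In both cases $W(R_M)>0$, so $w(R_M)<0$. The same alternative proves Claim 3. ∎

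Lemma 2.1 implies that the curves $r\mapsto(\psi_M,|\psi_M'|)$ foliate the phase half-plane. We record this in the form needed later. The uniqueness statement in Claim 3 below is well known for $s^p-s$ and for many other nonlinearities [10, 15].

**Lemma 2.2 (Radial foliation).** *There is a continuous function $T:J\times[0,\infty)\to[b,\infty)$ with the following properties.*

1. *For $q>0$, $T(s,q)$ is the unique $M$ such that the decreasing part of $\psi_M$ has slope $-q$ at the level $s$. In this region $T$ is $C^1$ and $T_q>0$. Moreover $T\to\infty$ as $q\to\infty$, locally uniformly in $s$.*
2. *$T(s,0)=s$ for $s\ge b$. In (B), $T(s,0)=0$ for $s\le0$. In (A), $T(\cdot,0)$ is strictly decreasing on $(0,b)$, and the decreasing part of $\psi_{T(s,0)}$ ends at a minimum of value $s$.*
3. *In (A) there is exactly one $M_0$ such that $\psi_{M_0}$ decreases to $0$ at infinity, and $T(s,q)\to M_0$ as $(s,q)\to(0,0)$.*

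*Proof.* Let $I_s$ be the set of those $M$ for which the decreasing part of $\psi_M$ reaches the level $s$ with negative slope. Denote the corresponding radius by $\rho(s,M)$ and the slope by $-Q(s,M)$. Since $\partial_M\rho=-w/\psi'$, we have
$$
\partial_M\frac{Q^2}2=\frac{W(\rho)}\rho>0.\tag{2.2}
$$
The decay of the energy gives
$$
Q^2/2\le F(M)-F(s).\tag{2.3}
$$

As $M\to\infty$, the functions $M^{-1}\psi_M(M^{(1-p)/2}r)$ converge in $C^1$, up to their first zero, to a radial solution of $-\Delta\Psi=C\Psi^p$. The first zero of $\Psi$ is simple. Hence, for $s\ge0$, all large $M$ belong to $I_s$ and $Q(s,M)\to\infty$. In (B) we also have
$$
Q(s,M)=Q(0,M)\,e^{s/\alpha_M}\qquad(s\le0),\tag{2.4}
$$
where $\alpha_M$ is the constant value of $-r\psi_M'$ on $\{\psi_M\le0\}$. Since $\alpha_M\to\infty$, again $Q(s,M)\to\infty$.

If $s\ge b$, or in setting (B), then $I_s=(\max\{s,b\},\infty)$, and $Q\to0$ at the left endpoint by (2.3).

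Now let $0<s<b$ in (A). The set $I_s$ is open, and by (2.3) it contains no $M$ close to $b$. Suppose $M_n\to M$ with $Q(s,M_n)\ge\delta>0$. Since the energy decreases and $F$ decreases on $(0,b)$, we have $|\psi'_{M_n}|\ge\delta$ between the levels $s$ and $b$. Hence $M\in I_s$. Together with (2.2), this shows that $I_s=(M_s,\infty)$ and that $Q\to0$ as $M\downarrow M_s$.

The decreasing part of $\psi_{M_s}$ ends at a nondegenerate minimum of value at least $s$. The value is exactly $s$, since otherwise nearby profiles would also stop above $s$. The minimum value depends on $M$ in a $C^1$ way, with derivative $w(R_M)<0$. So $M_s$ is continuous and strictly decreasing in $s$. It tends to $b$ as $s\uparrow b$, because every profile goes below $b$.

Define $T(s,\cdot)$ as the inverse of $Q(s,\cdot)$, with $T(s,0)=\inf I_s$. The sets $\{T<M\}$ are open, $T(\cdot,0)$ is continuous, and $T(s,q)\ge T(s,0)$. Hence $T$ is continuous up to $q=0$. Claims 1 and 2 follow.

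For Claim 3 let $M_0=\lim_{s\downarrow0}M_s$. This is finite because large profiles cross zero. Profiles with $M<M_0$ stop at a positive minimum, and those with $M\ge M_0$ reach every positive level. Crossing zero is an open condition, so $\psi_{M_0}$ decreases to $0$ at infinity.

If some $M_1>M_0$ had the same property, then by (2.2) so would every $M\in[M_0,M_1]$. These profiles decay exponentially because $f'(0)<0$. Thus $\rho(s,M)=O(|\log s|)$ for each of them, and $Q(s,M_1)=O(s)$. But (2.2), Claim 3 of Lemma 2.1 and Fatou's lemma give
$$
\liminf_{s\downarrow0}\,(\log s)^2Q(s,M_1)^2\ge2\int_{M_0}^{M_1}\liminf_{s\downarrow0}\,(\log s)^2\,\frac{W(\rho)}\rho\,dM>0,
$$
a contradiction.

Consequently the curve of each $M<M_0$ stays away from $s=0$, and the curve of each $M>M_0$ meets $s=0$ at some $q>0$. This gives the limit of $T$ at $(0,0)$. ∎

We shall use the following theorem of Hartman and Wintner [8]. Let $v\not\equiv0$ solve $\Delta v+cv=0$ near $0\in\mathbb R^2$, with $c$ bounded and $v(0)=0$. Then there is a nonzero homogeneous harmonic polynomial $H$, of some degree $n\ge1$, such that
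$$
v=H+o(|x|^n),\qquad\nabla v=\nabla H+o(|x|^{n-1}).\tag{2.5}
$$
In particular, unique continuation holds.

Finally we need a Morse inequality which requires no smoothness at the extrema. Local extrema are always meant in the non-strict sense. A point $P$ is a *pass* of a continuous function $\varphi$ on a surface if there is a simple arc having $P$ as an interior point such that

- $\varphi>\varphi(P)$ on the arc minus $P$, and
- on each side of the arc there are points arbitrarily close to $P$ where $\varphi<\varphi(P)$.

**Lemma 2.3 (Counting lemma).** *Let $\varphi:S^2\to[-\infty,+\infty]$ be continuous, with $n_+<\infty$ local maxima and $n_-<\infty$ local minima. Then $\varphi$ has at most $n_++n_--2$ passes.*

*Proof.* Take passes $P_1,\dots,P_n$, $n\ge 1$, with $\varphi(P_1)\ge\dots\ge\varphi(P_n)$. We build plane graphs $G_0\subset\dots\subset G_n$, where $G_0$ is the set of local maxima.

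Each half of the arc through $P_i$ lies in a component of $\{\varphi>\varphi(P_i)\}$, and every such component contains a local maximum. So a short subarc through $P_i$ can be prolonged at both ends, inside $\{\varphi>\varphi(P_i)\}$, by simple arcs leading to $G_0$ which do not meet the subarc again. Stop the first prolongation when it meets $G_{i-1}$. Stop the second when it meets $G_{i-1}$ or the first one. This defines $G_i$.

The new part $A_i=G_i\setminus G_{i-1}$ is either an edge through $P_i$, or a loop through $P_i$ together with an edge joining it to $G_{i-1}$. In both cases the number of edges minus the number of vertices grows by one. By Euler's formula, $G_n$ has at least $n-n_++2$ faces.

Discard the isolated vertices, and let $\Phi$ be a face. Let $i$ be the largest index such that $A_i$ meets $\partial\Phi$. Then $\varphi\ge\varphi(P_i)$ on $\partial\Phi$. Moreover $\Phi$ is already a face at step $i$ and borders $A_i$, so it contains a one-sided neighbourhood of $P_i$. Hence $\varphi$ takes values below $\varphi(P_i)$ in $\Phi$, and has a local minimum there. Thus $n_-\ge n-n_++2$. ∎

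## 3. The height function

Let $C_\Theta$ be the flat cone of total angle $\Theta$, that is, $\theta\in\mathbb R/\Theta\mathbb Z$, including the vertex $O$. Even reflection turns a solution of (1.1) into a solution on $C_{2\beta}$. We shall not use this evenness until the end.

In (A) and (B) let $D=C_\Theta$. In (C) let $D\subset C_\Theta$ be an open topological disc containing $O$, and assume that $u\to0$ and $|\nabla u|\to c>0$ as one leaves the compact subsets of $D$. The other conditions are unchanged, and the equation holds in $D^*=D\setminus\{O\}$.

**Theorem 3.1.** *For every $\Theta>0$, in each of the three settings, $u=\psi_M(|x-a|)$ for some $M>b$ and $a\in\mathbb R^2$. If $\Theta\notin2\pi\mathbb N$, then $a=0$.*

In the rest of this section we suppose that

**(H)** $u$ does not coincide with a function $\psi_M(|x-a|)$ on any nonempty open set.

We shall reach a contradiction in Section 4. By passing to a finite cover branched at $O$, we may assume $\Theta\ge2\pi$. Put $\kappa=2\pi/\Theta\le1$. In the conformal coordinate $\zeta=r^\kappa e^{i\kappa\theta}$ the equation reads
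$$
\Delta_\zeta u+\kappa^{-2}|\zeta|^{2/\kappa-2}f(u)=0.\tag{3.1}
$$
It holds across $\zeta=0$, because $u$ is continuous there.

By unique continuation, $u$ is not constant on any open set. It has no local minimum in $D$: this is assumed in (A), and follows from superharmonicity in (B) and (C).

Let $\phi(r)$ solve the equation in (1.2) with $\phi(0)=u(O)$ and $\phi'(0)=0$. Then $u\not\equiv\phi$ near $O$. This follows from (H) if $u(O)>b$, and from the absence of local minima otherwise. Applying (2.5) in the variable $\zeta$ gives
$$
u-\phi=A\,r^k\cos k(\theta-\theta_0)+o(r^k),\qquad|\nabla(u-\phi)|=(Ak+o(1))\,r^{k-1},\tag{3.2}
$$
where $A>0$ and $k$ is a positive integer multiple of $\kappa$.

At a critical point $P\in D^*$ we write $s_0=u(P)$ and $f_0=f(s_0)$. If $f_0\ne0$, then $u$ is analytic near $P$. We choose Cartesian coordinates $(\xi,\eta)$ centred at $P$ in which the Hessian at $P$ is diagonal and
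$$-u_{\eta\eta}(P)/f_0\ge1/2.$$
The equation $u_\eta=0$ defines an analytic curve $\eta=\eta(\xi)$, which we call the *ridge*. Put $g(\xi)=u(\xi,\eta(\xi))-s_0$. On the ridge $|\nabla u|=|g'|$, and $g''(0)=u_{\xi\xi}(P)$.

**Lemma 3.2.** *The critical points of $u$ in $D^*$ are isolated and do not accumulate at $O$. The function $u$ has finitely many local maxima.*

*Proof.* If $f_0=0$, apply (2.5) to $u-s_0$.

If $f_0\ne0$ and $P$ is not isolated, then $g\equiv0$. For $f_0<0$ the ridge then consists of local minima, which is excluded. For $f_0>0$ it consists of local maxima, and $u<s_0$ on both sides of it. The non-isolated critical points of value $s_0$ thus form a closed one-dimensional submanifold of $D^*$, contained in a compact subset of $D$. The closure of one of its components is a Jordan curve, possibly through $O$. The disc bounded by this curve in $D$ contains a local minimum of $u$, a contradiction.

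Near $O$, (3.2) gives $\nabla u\ne0$ unless $f(u(O))\ne0$ and $k=2$. In that case $\Theta\in\pi\mathbb N$, and on a double cover $1/\kappa$ is an integer. Then (3.1) has analytic coefficients, so $u$ is analytic in $\zeta$ near $0$. Critical points accumulating at $O$ would therefore include an arc, which we have just excluded.

Finally, local maxima in $D^*$ lie in $\{u\ge b\}$ in (A), in $\{u>0\}$ in (B), and away from $\partial D$ in (C). So they lie in a compact subset of $D$ and are finite in number. ∎

We now define the *height function*
$$t=T(u,|\nabla u|)\quad\text{in }D^*.$$
Let $S=D\cup\{\infty\}$ be the one-point compactification of $D$. It is a topological sphere.

**Lemma 3.3.** *The functions $u$ and $t$ extend continuously to $S$, with values in $[-\infty,+\infty]$. The point $\infty$ is a strict minimum of $u$, and is its only local minimum.*

*Proof.* By (3.2), at $O$ the function $|\nabla u|$ tends to $\infty$, to $A$, or to $0$, according as $k<1$, $k=1$, or $k>1$. Hence $t$ has a limit at $O$.

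At $\infty$ we have $t\to T(0,c)$ in (C). In (A), interior estimates give $\nabla u\to0$, so $t\to M_0$ by Lemma 2.2.

In (B), $u$ is harmonic and bounded above outside a compact set. Hence
$$
u=-\alpha\log r+O(1),\qquad|\nabla u|=\frac{\alpha+o(1)}r,\qquad\alpha=\frac1\Theta\int_D f(u)>0.
$$
Thus $u\to-\infty$ and $\log|\nabla u|=u/\alpha+O(1)$. On $\{\psi_M<0\}$ we have $K=\alpha_M\,d\alpha_M/dM$, so $\alpha_M$ is strictly increasing by Lemma 2.1. By (2.4), near infinity $t>M$ if $\alpha_M<\alpha$, and $t<M$ if $\alpha_M>\alpha$. Therefore $t$ has a limit. ∎

The next lemma shows that the height function exchanges the roles of extrema and passes.

**Lemma 3.4.** *In $D^*$ the following hold.*

1. *The function $t$ has no local maximum.*
2. *Every local minimum of $t$ is a pass of $-u$.*
3. *Every local maximum of $u$ is a pass of $t$.*

*Proof.* Fix $P\in D^*$ and put $M=t(P)$. Recall that $t-M$ has the sign of $|\nabla u|-Q(u,M)$ wherever the latter is defined.

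*Part I: $\nabla u(P)\ne0$.* There is a centre $a$ such that $v=\psi_M(|x-a|)$ has the same value and gradient as $u$ at $P$. By (H) and (2.5), the difference $u-v$ has a leading harmonic term $H$ of degree $n\ge2$. Let $e=\nabla u(P)/|\nabla u(P)|$. Since $T(v,|\nabla v|)\equiv M$ near $P$,
$$
t-M=T_q\,\partial_eH+o(|x-P|^{n-1}).
$$
Here $\partial_eH$ is a nonzero homogeneous harmonic polynomial of positive degree, so it changes sign. Thus $P$ is not a local extremum of $t$.

From now on $P$ is a critical point of $u$.

*Part II: $f_0=0$.* By (2.5), $P$ is a pass of $-u$. Moreover $t(P)=b$, while $t>b$ at nearby points. So $P$ is a local maximum neither of $u$ nor of $t$.

*Part III: $f_0>0$ and the Hessian is not a multiple of the identity.* Here $M=s_0$, and
$$Q(s,M)^2=(f_0+o(1))(M-s)\quad\text{as }s\uparrow M.$$
Let $\mu=-u_{\eta\eta}(P)>f_0/2$. Along the line $\xi=0$ we have $u<M$ and
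$$|\nabla u|^2/(M-u)\to2\mu>f_0.$$
So $t>M$ there, except at $P$, and $P$ is not a local maximum of $t$.

On any half of the ridge where $g<0$ we have
$$
|\nabla u|^2/(M-u)=g'^2/|g|\to2|g''(0)|=2(f_0-\mu)<f_0,
$$
so $t<M$ there.

If $P$ is a local minimum of $t$, it follows that $g>0$ on both halves, and $P$ is a pass of $-u$. If $P$ is a local maximum of $u$, then $g<0$ on both halves, and $P$ is a pass of $t$.

*Part IV: $f_0>0$ and the Hessian equals $-\frac{f_0}2I$.* Let $v=\psi_M(|x-P|)$. Now $u-v$ has a leading harmonic term $H$ of degree $n\ge3$.

The map $(r^2,M)\mapsto(\psi_M(r),\psi_M'(r)^2)$ is a local analytic diffeomorphism at $r=0$. Hence, near $(s_0,0)$, $T$ is an analytic function of $(s,q^2)$, with partial derivatives $1$ and $1/f_0$ at that point. Since $\nabla v=-\frac{f_0}2(x-P)+o(|x-P|)$, we obtain
$$
t-M=H-(x-P)\cdot\nabla H+o(|x-P|^n)=(1-n)H+o(|x-P|^n).
$$
So $P$ is a pass of $t$.

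*Part V: $f_0<0$.* This occurs only in (A), and $P$ is not a local maximum of $u$. By Lemma 2.2,
$$Q(s,M)^2=(2|f_0|+o(1))(s-s_0)\quad\text{as }s\downarrow s_0.$$
Since $P$ is not a local minimum of $u$, we have $g<0$ on at least one half of the ridge. There $t\ge T(u,0)>T(s_0,0)=M$, so $P$ is not a local maximum of $t$.

If $g>0$ on the other half, then $g$ vanishes to odd order at least $3$. Hence $g'^2=o(g)$ and $t<M$ on that half. Therefore, if $P$ is a local minimum of $t$, then $g<0$ on both halves, and $P$ is a pass of $-u$. ∎

**Lemma 3.5.** *If $O$ is a local maximum of $u$, then it is not a local extremum of $t$.*

*Proof.* Let $M=u(O)$. By (3.2), $u-\phi$ takes both signs in every neighbourhood of $O$. If $f(M)\le0$, then $\phi\ge M$ near $0$, and $O$ could not be a local maximum. Hence $M>b$ and $\phi=\psi_M$. Also $k\ge2$, since otherwise $u-M$ would change sign. Thus $\nabla u\to0$ at $O$ and $t(O)=M$.

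By Lemma 3.2, $u<M$ in a punctured neighbourhood of $O$. Define $d$ there by $\psi_M(d)=u$. Then $d\to0$ at $O$, and $|\nabla d|=|\nabla u|/Q(u,M)$.

If $t\le M$ near $O$, then $|\nabla d|\le1$. So $d\le r$ and $u\ge\psi_M(r)$.

If $t\ge M$ near $O$, then $|\nabla d|\ge1$. The curve of steepest descent of $d$ from a point $P$ near $O$ has length at most $d(P)$, and must end at $O$. So $r\le d$ and $u\le\psi_M(r)$.

Both conclusions contradict the sign change of $u-\phi$. ∎

## 4. Proof of Theorem 1.1

*Proof of Theorem 3.1.* *Part I.* Suppose (H) holds. Let $N_1$ be the number of local maxima of $u$ in $D^*$, and $N_2$ the number of passes of $-u$ in $D^*$. Put $\delta=1$ if $O$ is a local maximum of $u$, and $\delta=0$ otherwise. Put $\varepsilon=1$ if $O$ is a local extremum of $t$, and $\varepsilon=0$ otherwise.

On $S$, the function $-u$ has one local maximum and $N_1+\delta<\infty$ local minima. Lemma 2.3 gives
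$$
N_2\le N_1+\delta-1.\tag{4.1}
$$

By Lemma 3.4, $t$ has at most $N_2$ local extrema in $D^*$, and at least $N_1$ passes. It is nowhere locally constant, so each of $O$ and $\infty$ counts at most once as an extremum. Lemma 2.3 gives
$$
N_1\le(N_2+\varepsilon+1)-2.\tag{4.2}
$$

Adding (4.1) and (4.2) yields $\delta+\varepsilon\ge2$, which contradicts Lemma 3.5.

*Part II.* Thus $u=\psi_M(|x-a|)$ on some open set. By unique continuation, the identity holds on the whole universal cover of $D^*$.

Near $O$ the solution is $\Theta$-periodic in $\theta$, where $\Theta$ is the original angle. So $\psi_M(|x-a|)$ and its rotation by $\Theta$ agree on an open subset of the plane, hence everywhere. Since $a$ is the only global maximum point of this function, the rotation fixes $a$. Therefore $a=0$ or $\Theta\in2\pi\mathbb N$. ∎

*Proof of Theorem 1.1.* Apply Theorem 3.1 to the even extension of $u$, with $\Theta=2\beta$. The argument of Part II shows that the reflection $\theta\mapsto-\theta$ also fixes $a$, so $a=(a_1,0)$.

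In (A), a height $M>M_0$ would make $u$ change sign, and a height $M<M_0$ would produce local minima. Hence $M=M_0$. ∎

## 5. Monotone solutions

*Proof of Theorem 1.2.* Suppose $u$ is not radial. After a reflection, the strong maximum principle for the linearized equation gives $u_\theta<0$ in $\Omega_\beta$. Using polar coordinates $(r,\vartheta)$ in the plane, define
$$v(r,\vartheta)=u(r,\beta-|\vartheta|),\qquad|\vartheta|\le\pi.$$

This function solves the equation away from the closed negative $x_1$-axis. Along that half-axis it has a concave crease, because $u_\theta(r,\beta-\pi)<0$. The origin has zero capacity. So $v$ is a weak supersolution in $\mathbb R^2$, and a classical solution in $\{x_1>0\}$.

For $\lambda>0$ put $z_\lambda(x)=v(2\lambda-x_1,x_2)-v(x)$. In $\{x_1>\lambda\}$ it satisfies $-\Delta z_\lambda\ge c_\lambda z_\lambda$, where $c_\lambda$ is the usual bounded difference quotient of $f$. Since $v\to0$ at infinity and $f'(0)<0$, the moving plane method [6] applies for $\lambda>0$.

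The planes cannot stop at a positive $\lambda$. Indeed, $v$ would then be symmetric about $x_1=\lambda$, whereas it is smooth at the mirror image of the crease. Hence $v_{x_1}<0$ for $x_1>0$, and in particular $u_r<0$ on $\Gamma_\beta$.

It follows that $u$ has no local minimum. It strictly decreases in $\theta$ from any point with $\theta<\beta$, and it strictly decreases along $\Gamma_\beta$ starting from $O$.

By Theorem 1.1, $\beta=m\pi$ with $m\ge2$, and $u=\psi_{M_0}(|x-a|)$ with $a\ne0$. This function is not monotone in $\theta$ on $(0,m\pi)$, a contradiction. ∎

## 6. Examples

**Example 6.1.** Let $\beta=m\pi$ and $a_1\ne0$. In settings (A), with $M=M_0$, and (B), the function $u=\psi_M(|x-a|)$ does solve (1.1), and
$$
u_\theta=\psi_M'(|x-a|)\,\frac{a_1r\sin\theta}{|x-a|}.
$$
So the exception in Theorem 1.1 occurs for every $m$, and $u$ consists of $m$ monotone pieces which are mirror images of each other.

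Its Morse index, in the sense of [7, Definition 6.1], is at least $m$. To see this, let $\varphi_1,\dots,\varphi_m$ be the restrictions of $u_\theta$ to its nodal sectors, extended by zero, and let
$$\mathcal B(\varphi,\chi)=\int_{\Omega_\beta}\big(\nabla\varphi\cdot\nabla\chi-f'(u)\varphi\chi\big).$$

The form $\mathcal B$ vanishes on the span of the $\varphi_j$. The functionals $\mathcal B(\varphi_j,\cdot)$ are linearly independent, as one sees by testing successively near the rays $\theta=0,\pi,2\pi,\dots$ Choose test functions $\chi_i$ with $\mathcal B(\varphi_j,\chi_i)=\delta_{ij}$. For small $\tau>0$, the form $\mathcal B$ is negative definite on the span of the functions $\varphi_j-\tau\chi_j$. This persists after smoothing and cutting off at $O$ and at infinity, since $u_\theta$ is bounded, is $O(1/r)$, and has finite energy.

Consequently, a solution in class (A) or (B) with Morse index at most two is one of the following:

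- radial;
- strictly monotone in $\theta$, with $\beta=\pi$;
- symmetric about the bisector and strictly monotone in each half, with $\beta=2\pi$.

These are the three behaviours predicted in [7].

**Example 6.2.** Let $\alpha>-2$ and $\nu=1+\alpha/2$. Identify the plane with $\mathbb C$. The substitution $x=y^\nu/\nu$ turns the Hénon type equation
$$
-\Delta v=|y|^\alpha f(v)\quad\text{in }\mathbb R^2
$$
into the autonomous equation on $C_{2\pi\nu}$.

Take $f(v)=v_+^p$ with $p>1$. By Theorem 3.1, every continuous solution whose positivity set is bounded and nonempty has the form
$$v(y)=\psi_M\big(|y^\nu/\nu-a|\big),$$
with $a=0$ unless $\alpha\in\{0,2,4,\dots\}$.

The same holds for positive decaying solutions without local minima when $f(v)=v^p-v$, $p>1$. Condition (F) is satisfied with $b=1$, because both $\log s$ and $\log(s^{p-1}-1)$ are concave for $s>1$. The exceptional exponents are exactly those found in [14] for the Liouville equation.
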